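# A Short Proof of the Duopoly Theorem for Constant Sum Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singhal, Kavitha and Nair showed that when Erlang-B service providers compete for a market of fixed size, the arrangements that survive mergers and splits are duopolies, apart from a corner case. They also identified the stable duopolies in heavy and light traffic. We give a short, self-contained proof of these results. Their heavy traffic argument differentiates an integral extension of the Erlang-B formula and expands the result asymptotically. We replace it by one identity and one bound for the number of idle servers. The proof also gives explicit thresholds. With $N$ servers in total, every duopoly is stable once the offered load reaches $N(N-1)$, which is asymptotically within a factor of two of the best possible.

**Keywords:** Coalition formation game, Partition form game, Erlang-B queueing system, Wardrop equilibrium

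## 1 Introduction

A large pool of servers turns away a smaller fraction of its customers than a small pool with the same load per server. When customers move towards better service, this gives providers a reason to merge. If the market has a fixed size, however, a merger pays only while there is a rival to take customers from.

Chapter 4 of Singhal's thesis [1], joint work with Kavitha and Nair [2, 3], makes this precise. No arrangement of three or more providers is stable against arbitrary deviations. Against mergers and splits, stable duopolies exist and essentially nothing else is stable. All duopolies are stable in heavy traffic, and only the nearly balanced ones are stable in light traffic. We call these statements together the *duopoly theorem*.

The thesis contains three independent studies and designates no single main theorem. We take the duopoly theorem as its main result. Its chapters on auctions and wireless scheduling, and its Shapley value result for at most four providers (Theorem 4.9), are not treated here.

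### Our contributions

(i) We reprove Theorems 4.1–4.4, 4.6, 4.8, 4.10 and 4.11 of [1], starting from the Erlang-B formula and using no other queueing result. Two clauses of Theorem 4.8 fail in degenerate cases, and we prove them in corrected form (Section 4.2).

(ii) The main simplification is in heavy traffic (Theorem 5). The proof in [1] takes five lemmas. It passes to real numbers of servers through Jagerman's integral [4], differentiates the equilibrium implicitly, justifies differentiation under the integral sign, and controls several Taylor expansions uniformly. We keep the number of servers an integer and take no derivative or limit.

(iii) The remaining steps also become shorter. One scalar equation replaces the inductive construction of the equilibrium, and the impossibility result needs no case analysis. A single criterion (Theorem 4) yields all the statements about stable duopolies.

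(iv) As by-products, both traffic thresholds are explicit, and the convergence result for the dynamic game [1, Theorem 4.12] holds without its Assumption A.1.

### Related Literature

*Pooling and partition form games:* Karsten, Slikker and van Houtum [5] study pooling among providers with dedicated customers. Partition form games go back to Thrall and Lucas [6], and the pessimistic notion of blocking is that of Aumann [7]. The model and the restricted blocking rules below are from [1–3]. So are the per-server load $\Psi$ and the idea of blocking by the complement of a provider or of a coalition. We know of no proof of the duopoly theorem other than the one in those works.

*The Erlang-B formula:* Its economies of scale are classical; see Smith and Whitt [8]. Bounds of the kind in Lemma 8 appear in Harel [9] and in Berezner, Krzesinski and Taylor [10]. We prove both facts for completeness and claim neither as new. What is new is their use to compare two duopolies directly.

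## 2 Model and Preliminaries

### 2.1 System model

The providers form a set $\mathcal N=\{1,\dots,n\}$ with $n\ge2$, and own $N_1\ge\dots\ge N_n\ge1$ identical servers. Write $N_C=\sum_{i\in C}N_i$ and $N=N_{\mathcal N}$. Customers arrive as a Poisson process of rate $\Lambda>0$. We take the mean service time to be one. For mean $1/\mu$, replace $\Lambda$ by $\Lambda/\mu$ throughout.

A coalition runs its servers as one loss system. With $k$ servers and arrival rate $a$, its blocking probability is

$$B(k,a)=\frac{a^k/k!}{\sum_{j=0}^k a^j/j!}.\tag{1}$$

### 2.2 Customer behavior: Wardrop equilibrium

Let $\mathcal P$ be a partition of $\mathcal N$ into coalitions. A *Wardrop equilibrium* is a family of positive rates $\lambda_C^{\mathcal P}$ such that, for some $b$,

$$B(N_C,\lambda^{\mathcal P}_C)=b\quad\text{for all }C\in\mathcal P,\qquad \sum_{C\in\mathcal P}\lambda^{\mathcal P}_C=\Lambda.\tag{2}$$

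These equations involve only the server counts, so they make sense for any division of the $N$ servers into pools. For an integer $1\le k<N$, let $v(k)$ be the rate that a pool of $k$ servers obtains against a single pool of $N-k$ servers. Put $\Psi(k)=v(k)/k$. Then $v(k)+v(N-k)=\Lambda$.

The rate that a coalition $Q$ can guarantee itself is

$$\underline\lambda_Q=\min_{\mathcal P\ni Q}\lambda_Q^{\mathcal P}.$$

The first theorem shows that these quantities are well defined and collects their properties (proof in Appendix A).

**Theorem 1.** *The Wardrop equilibrium exists and is unique. Each rate is continuous and strictly increasing in $\Lambda$. Moreover:*

*(i) A merger strictly lowers the rate of every coalition outside it, and so strictly benefits the merged coalition unless that is $\mathcal N$. Hence $\underline\lambda_Q=v(N_Q)$ for $Q\ne\mathcal N$, and $\lambda_C^{\mathcal P}>v(N_C)$ whenever $C\in\mathcal P$ and $|\mathcal P|\ge3$.*

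*(ii) $\Psi(k)-\Lambda/N$ has the same sign as $k-N/2$.*

*(iii) If $l<k<N$ and $l\le N/2$, then $\Psi(l)<\Psi(k)$.*

By (iii), a group with at most half of the servers cannot raise its guaranteed per-server rate by leaving its side of a duopoly. For the smaller side, this fact is used without argument in the proof of [1, Theorem 4.6].

### 2.3 Configurations

The worth of $C\in\mathcal P$ is $\lambda_C^{\mathcal P}$. For $\Phi=(\phi_1,\dots,\phi_n)$, write $\Phi(Q)=\sum_{i\in Q}\phi_i$. The payoff vector $\Phi$ is *consistent* with $\mathcal P$ if it is nonnegative and $\Phi(C)=\lambda_C^{\mathcal P}$ for all $C\in\mathcal P$. The pair $(\mathcal P,\Phi)$ is then a *configuration*.

The *proportional* payoff vector $\Phi_p$ of $\mathcal P$ gives $N_i\lambda_C^{\mathcal P}/N_C$ to each $i\in C\in\mathcal P$. A *duopoly* is a partition $\{C_1,C_2\}$, always labelled so that $N_{C_1}\ge N_{C_2}$.

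Under each rule below, a configuration is *stable* if no coalition blocks it. A partition is *stable* if all its configurations are.

## 3 Classical Blocking and Stability

**GB-PA rule** (general blocking, perfect assessment). Any coalition $Q\notin\mathcal P$ blocks $(\mathcal P,\Phi)$ if

$$\underline\lambda_Q>\Phi(Q).\tag{3}$$

The following is [1, Theorem 4.2]. Its proof and all later proofs are in Appendix B.

**Theorem 2.** *If $n\ge3$, no configuration is stable under GB-PA.*

The reason is that some provider always receives more than it can guarantee itself, and the others gain by excluding it.

## 4 Restricted Blocking and Stability

Now only two kinds of coalition may block. A *merger* is a union of two or more coalitions of $\mathcal P$. A *split* is a nonempty proper subset of one coalition of $\mathcal P$.

**RB-PA rule** (restricted blocking, perfect assessment). A merger or split $Q$ blocks if (3) holds.

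**RB-IA rule** (restricted blocking, imperfect assessment). A merger or split $Q$ blocks if

$$\underline\lambda_Q>\Phi_p(Q)\qquad\text{and}\qquad\lambda_Q^{\hat{\mathcal P}}>\Phi(Q).\tag{4}$$

Here $\hat{\mathcal P}$ consists of $Q$ and the nonempty sets $C\setminus Q$ with $C\in\mathcal P$. Note that $\lambda_Q^{\hat{\mathcal P}}\ge\underline\lambda_Q$.

### 4.1 Partitions other than duopolies

The next result covers Theorems 4.3, 4.4 and 4.8(i)–(ii) of [1].

**Theorem 3.**

*(i) If $|\mathcal P|\ge3$ and $C\in\mathcal P$, then $\mathcal N\setminus C$ blocks every configuration of $\mathcal P$ under both rules.*

*(ii) If $n\ge3$, no configuration of the grand coalition $\{\mathcal N\}$ is stable under RB-PA.*

*(iii) Under RB-IA, the grand coalition has a stable configuration if and only if $N_1\ge N/2$. In that case, every consistent $\Phi$ with $\phi_1\ge\max\{\underline\lambda_Q:1\in Q\subsetneq\mathcal N\}$ gives one.*

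### 4.2 Duopolies

Call $Q$ a *challenger* of the duopoly $\{C_1,C_2\}$ if $Q\subsetneq C_1$ and $N_Q>N/2$. Challengers are the only coalitions that need to be checked. This gives Theorems 4.6 and 4.8(iii) of [1].

**Theorem 4.** *For a duopoly $\mathcal P=\{C_1,C_2\}$, the following are equivalent:*

*(a) $\mathcal P$ is a stable partition under RB-IA;*

*(b) $(\mathcal P,\Phi_p)$ is stable under RB-PA;*

*(c) $\Psi(N_Q)\le\Psi(N_{C_1})$ for every challenger $Q$.*

*These conditions hold if $\mathcal P$ maximises $\Psi(N_{C_1})$ among duopolies, and also if $\mathcal P$ has no challenger. Duopolies of both kinds exist.*

*Further, $(\mathcal P,\Phi)$ is stable under RB-PA for all consistent $\Phi$ near $\Phi_p$ if and only if (c) holds with strict inequalities. This is so, in particular, when there is no challenger.*

**Remarks.** Two qualifications above are absent from [1, Theorem 4.8], and both are necessary.

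(i) For $n=2$, the grand coalition with $\phi_i=v(N_i)$ is stable under RB-PA. The thesis itself notes this for GB-PA.

(ii) Equality can occur in (c). Take capacities $(3,1,1)$ and $\mathcal P=\{\{1,2\},\{3\}\}$, whose only challenger is $\{1\}$. By Theorems 5 and 6 below and continuity, $\Psi(3)=\Psi(4)$ for some $\Lambda$. At that load, $\Phi_p$ is stable under RB-PA but has no stable neighbourhood.

## 5 Stable Duopolies in Heavy and Light Traffic

By Theorem 4, it remains to find the direction in which $\Psi$ moves beyond $N/2$. The next two results are Theorems 4.10 and 4.11 of [1], with explicit thresholds.

### 5.1 Heavy traffic

**Theorem 5.** *If $\Lambda\ge N(N-1)$, then $\Psi(1)<\Psi(2)<\dots<\Psi(N-1)$. Hence every duopoly $\mathcal P$ is a stable partition under RB-IA, and $(\mathcal P,\Phi_p)$ is stable under RB-PA.*

The idea is as follows. A pool with $k$ servers and blocking probability $b$ has arrival rate exactly $k/(1-b)-J$, where $J$ is the mean number of idle servers found by an admitted customer. In heavy traffic, $J$ is close to one. Each side of a duopoly thus bears nearly the same fixed cost, and a larger pool spreads that cost over more servers.

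The order $N^2$ is necessary. For each fixed $c\in(0,1/2)$ and all large $N$, there is a market with $N$ servers that has an unstable duopoly at $\Lambda=cN^2$ (see the remark after Lemma 8).

### 5.2 Light traffic

**Theorem 6.** *If $\Lambda\le N^{-N/2}$, then $\Psi$ is strictly decreasing on the integers in $(N/2,N)$. Hence each of (a) and (b) in Theorem 4 holds if and only if the duopoly has no challenger.*

Here any strict majority of the servers captures almost the whole market, so additional servers only dilute its per-server rate.

## 6 The Dynamic Game

In the dynamics of [1], each step selects uniformly at random a coalition $Q$ that blocks the current configuration under RB-IA. The partition becomes $\hat{\mathcal P}$, and the payoffs are reset to any consistent vector that benefits every member of $Q$. The process stops at a stable configuration.

**Theorem 7.** *From any initial configuration, the process stops after finitely many steps with probability one.*

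As in [1], the proof uses a split followed by a merger. The larger coalition shrinks with each such pair of moves, which makes the additional assumption A.1 of [1] unnecessary.

## 7 Summary

At a fixed blocking probability, the load per server grows with the size of the pool. This fact alone yields the impossibility result, the predominance and existence of stable duopolies, and the convergence of the dynamics. The heavy traffic result needs in addition only the bound $1\le J\le1/b$. The light traffic result needs only a comparison of numerators in (1).

## Appendix A: Proof of Theorem 1

Write $(k)_j=k(k-1)\cdots(k-j+1)$, with $(k)_0=1$. Reversing the sum in (1) and putting $a=kx$ gives

$$\frac1{B(k,a)}=\sum_{j=0}^k\frac{(k)_j}{a^j}=\sum_{j=0}^k x^{-j}\prod_{i=0}^{j-1}\Big(1-\frac ik\Big).\tag{5}$$

As $x$ runs over $(0,\infty)$, the right side decreases strictly and continuously from $\infty$ to $1$. For fixed $x$ it increases strictly with $k$, since no term decreases and a positive term is added.

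Let $x_k(b)$ be the solution of $B(k,kx)=b$. Then $x_k$ is a continuous bijection from $(0,1)$ to $(0,\infty)$, and

$$x_k(b)\text{ is strictly increasing in both }k\text{ and }b.\tag{6}$$

The equations (2) now say that $\lambda_C^{\mathcal P}=N_C\,x_{N_C}(b)$, where

$$\sum_{C\in\mathcal P}N_C\,x_{N_C}(b)=\Lambda.\tag{7}$$

The left side is a continuous increasing bijection from $(0,1)$ to $(0,\infty)$. This gives existence, uniqueness and the dependence on $\Lambda$.

For two pools of sizes $k$ and $N-k$, denote the root of (7) by $b_k$. Thus $b_k=b_{N-k}$ and $\Psi(k)=x_k(b_k)$.

**Proof of part (i).** By (6), a merger strictly raises the left side of (7) for every $b$. The root therefore falls, and with it the rate of every coalition outside the merger. The merged coalition gains what the others lose. Merging all the rivals of a given coalition proves the remaining assertions.

**Proof of part (ii).** By (7), $\Lambda/N$ is a weighted mean of $x_k(b_k)$ and $x_{N-k}(b_k)$ with positive weights. Now apply (6).

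**Proof of part (iii).** Suppose that $\Psi(l)\ge\Psi(k)$. As $l<k$, (6) forces $b_l>b_k$. As $N-l>N-k$, (6) then gives $\Psi(N-l)>\Psi(N-k)$. Also, $N-l\ge l$ gives $\Psi(N-l)\ge\Psi(l)\ge\Psi(k)$. Therefore

$$\Lambda=l\Psi(l)+(k-l)\Psi(N-l)+(N-k)\Psi(N-l)>k\Psi(k)+(N-k)\Psi(N-k)=\Lambda,$$

a contradiction. ∎

## Appendix B: The Remaining Proofs

**Proof of Theorem 2.** Theorem 1(i), applied to the partition into singletons, gives $\sum_jv(N_j)<\Lambda$. So in any configuration $(\mathcal P,\Phi)$, some $j$ has $\phi_j>v(N_j)$. Then $Q=\mathcal N\setminus\{j\}$ satisfies

$$\Phi(Q)=\Lambda-\phi_j<\Lambda-v(N_j)=\underline\lambda_Q.$$

Every $C\in\mathcal P$ has $\Phi(C)=\lambda_C^{\mathcal P}\ge\underline\lambda_C$. Hence $Q\notin\mathcal P$, and $Q$ blocks. ∎

**Proof of Theorem 3.** (i) The set $Q=\mathcal N\setminus C$ is a merger. By Theorem 1(i),

$$\Phi(Q)=\Phi_p(Q)=\Lambda-\lambda_C^{\mathcal P}<\Lambda-v(N_C)=\underline\lambda_Q,$$

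so (3) and (4) hold.

(ii) The blocking coalition in the proof of Theorem 2 is a split of $\mathcal N$.

(iii) For a split $Q$ of $\mathcal N$ we have $\lambda_Q^{\hat{\mathcal P}}=\underline\lambda_Q$. By Theorem 1(ii), the first test in (4) holds exactly when $N_Q>N/2$.

If $N_1<N/2$, choose $j$ with $\phi_j\ge N_j\Lambda/N$ and let $Q=\mathcal N\setminus\{j\}$. Then $N_Q>N/2$, so $\underline\lambda_Q>\Phi_p(Q)\ge\Phi(Q)$ and $Q$ blocks.

If $N_1\ge N/2$, every split that passes the first test contains provider 1. Under the stated bound on $\phi_1$, it fails the second test. The vector $(\Lambda,0,\dots,0)$ satisfies that bound. ∎

**Proof of Theorem 4.** The only merger is $\mathcal N$, which already receives $\Lambda$ and cannot block. For a split $Q\subsetneq C\in\mathcal P$,

$$\underline\lambda_Q-\Phi_p(Q)=N_Q\big(\Psi(N_Q)-\Psi(N_C)\big).\tag{8}$$

A split that is not a challenger has $N_Q\le N/2$, so (8) is negative by Theorem 1(iii). Thus (c) says that (8) is nonpositive for every split, which is (b). In that case the first test in (4) always fails, which gives (a). If instead (8) is positive for some $Q$, then $Q$ passes both tests in (4) at $\Phi=\Phi_p$, and (a) fails.

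Every challenger is the larger side of another duopoly. So a duopoly maximising $\Psi(N_{C_1})$ satisfies (c), and a duopoly minimising $N_{C_1}$ has no challenger. With no challenger, (c) is vacuous.

If (c) holds strictly, the finitely many inequalities $\underline\lambda_Q<\Phi_p(Q)$ persist near $\Phi_p$. Otherwise some challenger has $\underline\lambda_Q\ge\Phi_p(Q)$. It then blocks after an arbitrarily small transfer from a member of $Q$ to a member of $C_1\setminus Q$. ∎

**Proof of Theorem 5.** For $1\le s<N$, put

$$J_s=\frac{s}{1-b_s}-v(s).$$

Lemma 8 below gives $1\le J_s\le1/b_s$. Since $b_s=b_{N-s}$, adding the definitions of $J_s$ and $J_{N-s}$ gives

$$\frac N{1-b_s}=\Lambda+J_s+J_{N-s}.\tag{9}$$

Substituting this into $\Psi(s)=1/(1-b_s)-J_s/s$, we obtain

$$N\Psi(s)-\Lambda=J_{N-s}-\frac{N-s}{s}\,J_s.\tag{10}$$

Fix integers $1\le l<k<N$. For every $s$, (9) and the hypothesis give

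$$1-b_s<\frac N\Lambda\le\frac1{N-1}\le1-\frac lk.$$

Hence $1\le J_s<k/l$ for every $s$. Using these bounds in (10), at $s=l$ and at $s=k$,

$$N\Psi(l)-\Lambda\;<\;\frac kl-\frac{N-l}{l}\;=\;1-\frac{N-k}{k}\cdot\frac kl\;<\;N\Psi(k)-\Lambda.$$

So $\Psi(l)<\Psi(k)$, and Theorem 4 completes the proof. ∎

**Lemma 8.** *Let $k\ge1$ be an integer, let $a>0$, and put $b=B(k,a)$. Then*

$$1\le\frac k{1-b}-a\le\frac1b.$$

**Proof.** Put $\pi_i=b\,(k)_i/a^i$ for $i\ge0$, so that $\pi_0=b$ and $\pi_i=0$ for $i>k$. By (5) these numbers sum to one; they form the distribution of the number of idle servers. Let $m=\sum_i i\pi_i$.

Summing $a\pi_{i+1}=(k-i)\pi_i$ over $i\ge0$ gives $a(1-b)=k-m$. The quantity to be bounded is therefore $m/(1-b)$. The lower bound follows from $m\ge\sum_{i\ge1}\pi_i=1-b$.

For the upper bound, $(k)_{i+j}\le(k)_i(k)_j$ gives $b\,\pi_{i+j}\le\pi_i\pi_j$. Sum this over $i\ge1$ and $j\ge0$. Each $\pi_r$ occurs $r$ times on the left, so $bm\le1-b$. ∎

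**Remark (order of the threshold).** Let $\Lambda=cN^2$ with $0<c<1/2$, and let $N\to\infty$. By (9) and Lemma 8, $J_s\to1$ uniformly in $s$. From (1), $J_1=1$ and $J_2=1+1/(1+v(2))$. Theorem 1(ii) gives $v(2)<2cN$. So, by (10),

$$N\big(\Psi(N-2)-\Psi(N-1)\big)=\frac1{1+v(2)}-\frac{2J_{N-2}}{N-2}+\frac{J_{N-1}}{N-1}\ge\frac1N\Big(\frac1{2c}-1-o(1)\Big).$$

This is positive for large $N$. With capacities $(N-2,1,1)$, the duopoly $\{\{1,2\},\{3\}\}$ then violates condition (c) of Theorem 4.

**Proof of Theorem 6.** Fix integers $N/2<l<k<N$ and put $r=N-l$. Then $r<l$ and $v(r)<v(l)<\Lambda\le1$.

The two fractions $B(r,v(r))$ and $B(l,v(l))$, written as in (1), are equal. The first has the smaller denominator, and hence the smaller numerator. Therefore

$$v(r)^r<\frac{r!}{l!}\,v(l)^l\le\Lambda^{r+1},\qquad\text{so}\qquad\frac{v(r)}\Lambda<\Lambda^{1/r}\le\Lambda^{2/N}\le\frac1N.$$

Since $v(l)=\Lambda-v(r)$ and $l/k<1-1/N$, we conclude that

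$$\Psi(l)>\frac\Lambda l\Big(1-\frac1N\Big)>\frac\Lambda k>\Psi(k).$$

Thus every challenger violates condition (c) of Theorem 4. ∎

**Proof of Theorem 7.** We describe a sequence of fewer than $2n$ moves that stops the process, however the payoffs are reset.

An unstable configuration that is not a duopoly can reach a duopoly in one move. For the grand coalition any blocking split does this, and otherwise Theorem 3(i) applies.

An unstable configuration of a duopoly is blocked by a challenger $Q$, because by (8) and Theorem 1(iii) no other split passes the first test in (4). Once $Q$ has split off, $\mathcal N\setminus Q$ blocks by Theorem 3(i). These two moves produce a duopoly whose larger side is $Q\subsetneq C_1$. This can happen at most $n-2$ times.

Each prescribed move has conditional probability at least $2^{-n}$. Given any history, the process therefore stops within $2n$ further steps with probability at least $2^{-2n^2}$. Hence it stops almost surely. ∎
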